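\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, fullpage, mathtools, hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiter\ip{\langle}{\rangle}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\intercal}
\newcommand{\cube}{[-1,1]^n}

\title{Unbalancing unit vectors one sign at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Jiang, Lim, and Parvatikar proved that any $n \ge d$ unit vectors in $\R^d$ have a signed sum of length at least $\sqrt{2n-d}$, and they found all extremal configurations. We give a short self-contained proof of the bound, and derive the extremal configurations from the same argument.
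\end{abstract}

\section{Introduction} \label{sec:intro}

A \emph{signed sum} of vectors $v_1, \dots, v_n$ is a vector $\eps_1 v_1 + \dots + \eps_n v_n$ with every $\eps_i \in \{\pm 1\}$. The search for short signed sums of unit vectors goes back to a 1963 question of Dvoretzky \cite{D63}. In the Euclidean space $\R^d$, one can always find a signed sum of length at most $\sqrt d$; see Spencer \cite{S81}.

The opposite problem asks for a long signed sum. Random signs give length at least $\sqrt n$, and orthonormal vectors show that nothing more is true for $n \le d$. For $n = d+1 \ge 3$, Ambrus and Nietert \cite{AN19}, following Brugger, Fiedler, Gonz\'alez Merino, and Kirschbaum \cite{BFGK18} and a correction by Polyanskii, conjectured that the answer is $\sqrt{d+2}$. Special cases were obtained by Ambrus and Gonz\'alez Merino \cite{AG21} and by Fu, Wang, and Yan \cite{FWY23}. The conjecture was proved in 2026 by Pinasco \cite{P26} and, independently, by Jiang, Lim, and Parvatikar \cite{JLP26}, who treated every $n \ge d$. The next three statements are from \cite{JLP26}; our contribution is a simpler proof of the two theorems.

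\begin{theorem} \label{thm:main}
  If $n \ge d$, then any $n$ unit vectors in $\R^d$ have a signed sum of length at least $\sqrt{2n-d}$.
\end{theorem}

The bound is attained whenever $d \le n \le 3d/2$, by the following configurations.

\begin{proposition} \label{prop:equalities}
  Suppose that $\R^d$ is the orthogonal direct sum of $V_0, \dots, V_{n-d}$, where $\dim V_i$ is positive and even for $i \ge 1$. Take an orthonormal basis of $V_0$, possibly empty, and in each other $V_i$ take $\dim V_i + 1$ unit vectors forming a regular simplex centered at the origin. Then no signed sum of these $n$ vectors is longer than $\sqrt{2n-d}$.
\end{proposition}

There are no other examples, apart from those obtained by \emph{switching}, which means negating some of the vectors.

\begin{theorem} \label{thm:equalities}
  If $n \ge d$ unit vectors in $\R^d$ have no signed sum longer than $\sqrt{2n-d}$, then they can be switched to one of the configurations in Proposition~\ref{prop:equalities}.
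\end{theorem}

The proof of Theorem~\ref{thm:main} in \cite{JLP26} splits $G - I$, where $G$ is the Gram matrix, into its positive and negative parts. It applies a theorem of Ball and Prodromou \cite{BP09} to the section of $\cube$ by the range of the positive part, and then rounds the resulting point at random. The Ball--Prodromou theorem is in turn the dual form of a trace inequality, which is proved by maximizing quadratic forms over a flag of cube sections; see also Ivanov \cite[Section 5]{I26}.

We replace this chain by one elementary step, repeated $n$ times: move along a line until one more coordinate becomes $\pm 1$. The point is to raise the eigenvalues of $G$ that are below $1$ to $1$. The same step then does the work of both the Ball--Prodromou theorem and the rounding, and no sections, duality, optimization, or randomness remain. Asking when no step has any slack yields Theorem~\ref{thm:equalities}, without the covariance identities and Perron--Frobenius arguments of \cite{JLP26}.

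The step has clear precedents. Taking the eigenvalues in decreasing order, and using that a point with $k$ coordinates $\pm1$ has squared norm at least $k$, are ideas of Ball and Prodromou. Freezing coordinates one by one is the method of Beck and Fiala \cite{BF81} and of B\'ar\'any and Grinberg \cite{BG81}, and stepping along top eigenvectors with a favorable sign appears in the work of Subag \cite{S21}. The closest result on the full cube is a recent theorem of Janzer, Tomon, and Yip \cite{JTY26}, which corresponds to the case where all our weights $t_k$ are equal.

Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{thm:main}. Section~\ref{sec:equalities} deals with Proposition~\ref{prop:equalities} and Theorem~\ref{thm:equalities}, and Section~\ref{sec:discussion} records what the argument gives for other matrices.

\section{The lower bound} \label{sec:proof}

Let $G$ be the Gram matrix of unit vectors $v_1, \dots, v_n \in \R^d$, with eigenvalues $\lambda_1 \ge \dots \ge \lambda_n$. Put $t_k = \max(\lambda_k, 1)$ and $t_{n+1} = 0$. Since $G$ has trace $n$ and rank at most $d$,
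\begin{equation} \label{eq:trace}
  t_1 + \dots + t_n \ge \lambda_1 + \dots + \lambda_d + (n-d) = 2n-d.
\end{equation}

The plan is to walk from the origin to a vertex of the cube, earning $t_k$ when the $k$-th coordinate freezes. For $0 \le k \le n$, let $X_k$ be the set of points of $\cube$ with at least $k$ coordinates equal to $\pm 1$, and let
\[
  \Phi_k(x) = x^\T G x - (t_1 + \dots + t_k) - t_{k+1}\bigl(\norm{x}^2 - k\bigr).
\]
This is what is left of $x^\T G x$ after charging $t_1, \dots, t_k$ for $k$ frozen coordinates, and $t_{k+1} x_i^2$ for each other coordinate $x_i$. Directly from the definition,
\begin{equation} \label{eq:step}
  \Phi_k(x) - \Phi_{k-1}(x) = (t_k - t_{k+1})\bigl(\norm{x}^2 - k\bigr).
\end{equation}

\begin{lemma} \label{lem:step}
  For $1 \le k \le n$ and $x \in X_{k-1}$, there is $x' \in X_k$ with $\Phi_{k-1}(x) \le \Phi_{k-1}(x') \le \Phi_k(x')$.
\end{lemma}

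\begin{proof}
  Let $S$ be a set of $k-1$ coordinates at which $x$ is $\pm 1$. Some nonzero vector $y$ vanishes on $S$ and satisfies $y^\T G y \ge t_k \norm{y}^2$. Indeed, if $t_k = 1$, take a standard basis vector $e_i$ with $i \notin S$. If $t_k = \lambda_k$, solve the $k-1$ equations $y_i = 0$, $i \in S$, in the span of the first $k$ eigenvectors.

  In the quadratic $s \mapsto \Phi_{k-1}(x + sy)$, the coefficient of $s^2$ is $y^\T G y - t_k\norm{y}^2 \ge 0$. Negating $y$ if necessary, we make the coefficient of $s$ nonnegative too. Let $x' = x + sy$ for the least $s \ge 0$ at which a coordinate outside $S$ is $\pm 1$. Then $x' \in X_k$ and $\Phi_{k-1}(x) \le \Phi_{k-1}(x')$. The second inequality follows from \eqref{eq:step}, because $\norm{x'}^2 \ge k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Start from $\Phi_0(0) = 0$ and apply Lemma~\ref{lem:step} for $k = 1, \dots, n$. We arrive at $\eps \in X_n = \{\pm 1\}^n$ with $\Phi_n(\eps) \ge 0$. By \eqref{eq:trace},
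  \[
    \norm{\eps_1 v_1 + \dots + \eps_n v_n}^2 = \eps^\T G \eps \ge t_1 + \dots + t_n \ge 2n-d. \qedhere
  \]
\end{proof}

\section{Equality cases} \label{sec:equalities}

For completeness, we first recall the computation behind the examples. Here $J$ is the all-ones matrix.

\begin{proof}[Proof of Proposition~\ref{prop:equalities}]
  A centered regular simplex of $c$ unit vectors has Gram matrix $(cI - J)/(c-1)$. When $c$ is odd, each of its signed sums therefore has squared length
  \[
    \frac{c^2 - (\eps_1 + \dots + \eps_c)^2}{c-1} \le c+1.
  \]
  Each basis vector of $V_0$ contributes $1$. By orthogonality, the total is at most the number of vectors plus the number of simplices, which is $n + (n-d)$.
\end{proof}

For the rest of this section, assume the hypothesis of Theorem~\ref{thm:equalities}, and keep the notation of Section~\ref{sec:proof}. Equality must hold in \eqref{eq:trace}, so $\lambda_d \ge 1$. Thus $G$ has rank $d$, and no eigenvalue in the interval $(0,1)$. Moreover $\Phi_n \le 0$ on $X_n$. Since the walk in Lemma~\ref{lem:step} may be started anywhere,
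\begin{equation} \label{eq:tight}
  \Phi_k(x) \le 0 \quad \text{for all } 0 \le k \le n \text{ and } x \in X_k.
\end{equation}
This forces the eigenvectors with eigenvalue above $1$ to have a very special form.

\begin{lemma} \label{lem:roots}
  Every eigenspace $E$ of $G$ with eigenvalue $\theta > 1$ is spanned by vectors of the form $e_a \pm e_b$ with $a \ne b$.
\end{lemma}

\begin{proof}
  Let $\lambda_{j+1}, \dots, \lambda_k$ be the eigenvalues equal to $\theta$, and put $p = k - j = \dim E$. Let $x \in X_j$ be the point reached after $j$ steps of the walk from the origin. Then $\Phi_j(x) = 0$ by \eqref{eq:tight}. If $j \ge 1$, then Lemma~\ref{lem:step} also gives $\Phi_{j-1}(x) = 0$, and since $t_j > t_{j+1}$, identity \eqref{eq:step} gives $\norm{x}^2 = j$. In all cases, $x$ is $\pm 1$ on a set $S$ of $j$ coordinates and zero elsewhere.

  Let $U$ consist of the vectors in the span of the first $k$ eigenvectors that vanish on $S$, so that $\dim U \ge p$. For $y \in U \cap \cube$, we have $x \pm y \in X_j$, and hence
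  \[
    0 \ge \Phi_j(x+y) + \Phi_j(x-y) = 2\bigl(y^\T G y - \theta \norm{y}^2\bigr) \ge 0.
  \]
  It follows that $y \in E$ and $\Phi_j(x+y) = 0$. Comparing dimensions, we get $U = E$.

  Now consider the $p$-dimensional polytope $P = E \cap \cube$. A vertex $y$ of $P$ has at least $p$ coordinates equal to $\pm 1$, all outside $S$, so $x + y \in X_k$. By \eqref{eq:tight} and \eqref{eq:step},
  \[
    0 \ge \Phi_k(x+y) - \Phi_j(x+y) = (\theta - t_{k+1})\bigl(\norm{y}^2 - p\bigr).
  \]
  As $\theta > t_{k+1}$, the vertex $y$ has exactly $p$ nonzero coordinates, each equal to $\pm 1$. Along an edge of $P$, at least $p-1$ coordinates are constant and equal to $\pm 1$. The two ends of the edge therefore differ by a nonzero vector $\pm e_a \pm e_b \in E$. Here $a \ne b$, since $e_a^\T G e_a = 1 \ne \theta$. Finally, the edge directions of $P$ span $E$.
\end{proof}

It remains to assemble these eigenvectors into simplices.

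\begin{proof}[Proof of Theorem~\ref{thm:equalities}]
  Let $K$ be the sum of the eigenspaces of $G$ with eigenvalue above $1$. By Lemma~\ref{lem:roots}, $K$ has a basis of eigenvectors $e_a \pm e_b$, which we view as the edges $ab$ of a multigraph on $\{1, \dots, n\}$. No $e_a$ lies in $K$, because $e_a^\T G e_a = 1$. So the edges of a component $C$ are linearly independent but do not span $\R^C$, and hence $C$ is a tree.

  Switching $v_a$ negates the $a$-th coordinate of every eigenvector. Working outward from a root of each tree, we may thus assume that every edge has the form $e_a - e_b$. The edges of $C$ then span the space $H_C$ of vectors supported on $C$ with coordinate sum zero. Adjacent edges are not orthogonal, so they have the same eigenvalue. Hence $G$ acts on $H_C$ as a scalar $\theta_C > 1$, which we choose arbitrarily when $\abs{C} = 1$. The number of remaining eigenvalues is the number of components, and so
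  \begin{equation} \label{eq:count}
    2n - d = t_1 + \dots + t_n = \sum_C \bigl((\abs{C} - 1)\theta_C + 1\bigr).
  \end{equation}

  In each component $C$ of odd size, pick any element $a_C$ and any sign $s_C$. For every component $C$, choose $y_C \in H_C$ whose entries on $C$ are all $\pm 1$, except for a zero at $a_C$ when $\abs{C}$ is odd. Then
  \[
    \eps = \sum_C y_C + \sum_{\abs{C} \text{ odd}} s_C e_{a_C}
  \]
  lies in $\{\pm 1\}^n$. Its summands have disjoint supports and $G y_C = \theta_C y_C$, so \eqref{eq:count} gives
  \[
    0 \ge \eps^\T G \eps - (2n-d) = \sum_{\abs{C} \text{ even}} (\theta_C - 1) + \sum_{\substack{C \ne C' \\ \abs{C}, \abs{C'} \text{ odd}}} s_C s_{C'} \ip{v_{a_C}, v_{a_{C'}}}.
  \]
  The last sum averages to zero over all choices of signs. Hence there is no component of even size, and the last sum vanishes for every choice of signs. Its coefficients must then be zero. Since the elements $a_C$ were arbitrary, vectors in different components are orthogonal.

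  So $G$ is block diagonal. The block of a component $C$ of size $c > 1$ has trace $c$ and acts as $\theta_C$ on $H_C$. Its remaining eigenvalue $c - (c-1)\theta_C$ is less than $1$, and is therefore $0$. Thus the block equals $(cI - J)/(c-1)$, the Gram matrix of a centered regular simplex of even dimension $c-1$. The components of size one give an orthonormal set. Since $G$ has rank $d$, the vectors span $\R^d$ and there are exactly $n-d$ simplices.
\end{proof}

\section{Concluding remarks} \label{sec:discussion}

The proof of Theorem~\ref{thm:main} is a deterministic algorithm: after one eigendecomposition, it finds the signs by solving at most $n$ linear systems. It gives the bound $\eps^\T G \eps \ge \sum_k \max(\lambda_k, 1)$, which is also what \cite[Lemma 6]{JLP26} yields for $G - I$.

Lemma~\ref{lem:step} uses very little about $G$. Let $A$ be any real symmetric matrix of order $n$, and let $t_1 \ge \dots \ge t_m \ge t_{m+1} = 0$, where $m \le n$. Suppose that for each $k \le m$, every principal submatrix of $A$ of order $n-k+1$ has an eigenvalue at least $t_k$. This supplies the direction $y$ at each of the first $m$ steps, and so
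\[
  \max_{x \in \cube} x^\T A x \ge t_1 + \dots + t_m.
\]
For $t_1 = \dots = t_m$, this is the theorem of Janzer, Tomon, and Yip \cite{JTY26} mentioned in the introduction. By interlacing, one may also take $t_1, \dots, t_m$ to be the positive eigenvalues of $A$.

For $n > 3d/2$, Theorem~\ref{thm:equalities} shows that the bound $\sqrt{2n-d}$ is not attained. Our argument does not determine the optimal bound in that range, a problem raised in \cite{JLP26}.

\begin{thebibliography}{99}

\bibitem{AG21}
G.~Ambrus and B.~Gonz\'alez Merino.
Large signed subset sums.
\emph{Mathematika}, 67:579--595, 2021.

\bibitem{AN19}
G.~Ambrus and S.~Nietert.
Polarization, sign sequences and isotropic vector systems.
\emph{Pacific J. Math.}, 303:385--399, 2019.

\bibitem{BP09}
K.~Ball and M.~Prodromou.
A sharp combinatorial version of Vaaler's theorem.
\emph{Bull. Lond. Math. Soc.}, 41:853--858, 2009.

\bibitem{BG81}
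I.~B\'ar\'any and V.~S. Grinberg.
On some combinatorial questions in finite-dimensional spaces.
\emph{Linear Algebra Appl.}, 41:1--9, 1981.

\bibitem{BF81}
J.~Beck and T.~Fiala.
``Integer-making'' theorems.
\emph{Discrete Appl. Math.}, 3:1--8, 1981.

\bibitem{BFGK18}
M.~Brugger, M.~Fiedler, B.~Gonz\'alez Merino, and A.~Kirschbaum.
Additive colourful Carath\'eodory type results with an application to radii.
\emph{Linear Algebra Appl.}, 554:342--357, 2018.

\bibitem{D63}
A.~Dvoretzky.
Problem.
In \emph{Convexity}, Proc. Sympos. Pure Math., vol.~7. Amer. Math. Soc., 1963.

\bibitem{FWY23}
W.~Fu, G.~Wang, and J.~Yan.
On the minimax spherical designs.
\emph{Random Structures Algorithms}, 62:131--154, 2023.

\bibitem{I26}
G.~Ivanov.
Zong's problem on $2d$ half-spaces containing the unit ball.
arXiv:2609.38394, 2026.

\bibitem{JTY26}
O.~Janzer, I.~Tomon, and F.~Yip.
Tight bounds for positive discrepancy via eigenvalues.
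arXiv:2609.37961, 2026.

\bibitem{JLP26}
Z.~Jiang, J.~Lim, and S.~Parvatikar.
Unbalancing unit vectors.
arXiv:2609.31389, 2026.

\bibitem{P26}
D.~Pinasco.
Large signed sums of unit vectors: the first linearly dependent case.
arXiv:2609.21101, 2026.

\bibitem{S81}
J.~Spencer.
Balancing unit vectors.
\emph{J. Combin. Theory Ser. A}, 30:349--350, 1981.

\bibitem{S21}
E.~Subag.
Following the ground states of full-RSB spherical spin glasses.
\emph{Comm. Pure Appl. Math.}, 74:1021--1044, 2021.

\end{thebibliography}

\end{document}
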